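\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\,\mathrm d}
\newcommand{\E}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cY}{\mathcal Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the Benjamin--Lighthill conjecture\\
for nearcritical water waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-dimensional steady gravity waves on a unidirectional flow of finite
depth with a prescribed vorticity distribution. Kozlov, Kuznetsov and Lokharu showed
that, when Bernoulli's constant is close to its critical value, the waves whose slope
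obeys a given bound are a family of Stokes waves and one solitary wave. Either the
height of the crest or the flow force parametrises them, which is the
Benjamin--Lighthill conjecture in this regime. We give a short, self-contained proof.
Small solutions are constructed by the contraction principle, and an energy identity
shows that every wave is one of them. No regularity theory for nonlinear equations,
spectral theory or previous existence result is used. The proof also removes the
bound on the slope and the Lipschitz condition on the vorticity.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with steady waves on a layer of inviscid, incompressible, heavy fluid
in rotational motion over a horizontal bottom. For each vorticity distribution there
is a least value of Bernoulli's constant for which a horizontal shear flow exists.
Kozlov, Kuznetsov and Lokharu \cite{KKL} described all unidirectional waves with a
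given bound on the slope whose Bernoulli's constant slightly exceeds this critical
value, and deduced the Benjamin--Lighthill conjecture for them.

Our aim is to obtain their results in a simpler way. The main obstacle is that a
nearcritical wave is not known in advance to be small in any norm suitable for
perturbation theory. We do not try to estimate such a norm. Instead, we compare the
wave with a small solution that we construct, and for this comparison an integral
bound on the velocity and an upper bound on the profile are enough.

\subsection{Statement of the Problem}

The variables are scaled as in \cite{KN}, so that the rate of flow and the
acceleration due to gravity equal one. The water occupies
$D=\{x\in\R,\ 0<y<\eta(x)\}$ and has velocity $(\psi_y,-\psi_x)$. Given a vorticity
distribution $\omega\in C[0,1]$ and Bernoulli's constant $r$, one seeks $\psi$ and
$\eta>0$ such that
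\begin{align}
&\psi_{xx}+\psi_{yy}+\omega(\psi)=0\quad\text{in } D, \label{pde}\\
&\psi(x,0)=0,\quad \psi(x,\eta(x))=1,\quad x\in\R, \label{kin}\\
&|\nabla\psi(x,\eta(x))|^2+2\eta(x)=3r,\quad x\in\R, \label{bern}\\
&\psi_y>0\quad\text{in }\bar D. \label{uni}
\end{align}
A solution independent of $x$ is a \emph{stream}, and any other solution is a
\emph{wave}. A \emph{Stokes wave} is periodic in $x$, has one crest per period and is
symmetric about the vertical through each crest. A \emph{solitary wave} has just one
crest, is symmetric about the vertical through it, and tends to a stream as
$|x|\to\infty$.

\subsection{Background}

Benjamin and Lighthill \cite{BL} proposed to describe irrotational waves by $r$ and the
flow force $s$. The streams form the boundary of a cusped region in the $(r,s)$-plane,
and the conjecture has three parts: (a) every wave is represented by a point of this
region; (b) every point of the region represents a wave; (c) this wave is unique up to
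translation. Part (a) for irrotational Stokes waves is treated in \cite{Ben}. Kozlov
and Kuznetsov \cite{KK1,KK2} proved (a) and (b) for nearcritical irrotational waves.

For rotational waves, all three parts were proved in \cite{KKL} when $r$ is
nearcritical. Later Lokharu \cite{Lok} obtained (a) for smooth waves without this
restriction; his theorem does not address (b) or (c). Part (c) can fail away from the
critical value; see \cite{Koz} and the references there.

The proof in \cite{KKL} has four components. Maximum principles, Harnack inequalities
and the regularity theory of quasilinear boundary value problems show that all waves
are small in $C^2$. A spectral analysis leads to a stability estimate. The existence
and classification of small waves are taken from the Hamiltonian centre manifold
reduction of Groves and Wahl\'en \cite{GW}. Finally, a further use of the maximum
principle gives the monotonicity of $s$. Here the first component is replaced by
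differential inequalities in one variable (Propositions \ref{apriori} and
\ref{compare}), and the other three follow from one contraction argument
(Proposition \ref{construct}).

We use no result of \cite{KKL} or \cite{GW}, but several ideas are borrowed. From
\cite{KKL} come the splitting along the first transversal mode, the observation that
the nonlinear term has a sign when tested with this mode (see also Wheeler \cite{Whe}),
and the differentiation of $s$ on the vertical through a crest. Section 5.1 is a
Lipschitz version of the centre manifold construction of Kirchg\"assner \cite{Kir} and
Mielke \cite{Mie}, set in weighted H\"older spaces as in \cite{AT,CWW}. Section 5.2
adapts the weak--strong uniqueness method of Dafermos \cite{Daf} and DiPerna \cite{DiP},
with $x$ in the role of time.

\section{Main Results}

We first recall the facts about streams that enter the statements. Put
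\[
\Omega(p)=\int_0^p\omega(t)\D t,\qquad \omega_0=\max_{[0,1]}|\omega| .
\]

\subsection{Stream Solutions and Flow Force}

For a stream, \eqref{pde} and \eqref{uni} give $\psi_y^2+2\Omega(\psi)=\lambda^2$ with
$\lambda>\lambda_0=(2\max\Omega)^{1/2}$. Its depth and Bernoulli's constant are
\[
d(\lambda)=\int_0^1\frac{\D p}{\sqrt{\lambda^2-2\Omega(p)}},\qquad
\mathcal R(\lambda)=\frac{\lambda^2-2\Omega(1)+2d(\lambda)}{3}.
\]
As a function of $\lambda^2$, $3\mathcal R$ has the derivative
$1-\int_0^1(\lambda^2-2\Omega)^{-3/2}\D p$. This increases strictly to $1$, and starts
from $-\infty$ because $\Omega$ is Lipschitz. Hence $\mathcal R$ attains its minimum
$r_c$ at the point $\lambda_c$ defined by
\begin{equation}\label{crit}
\int_0^1(\lambda_c^2-2\Omega)^{-3/2}\D p=1 .
\end{equation}
Let $d_c=d(\lambda_c)$ and $r_0=\mathcal R(\lambda_0+0)\in(r_c,+\infty]$. There are
exactly two streams if $r\in(r_c,r_0)$, and at most one otherwise. The depths of the two
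streams are denoted by $d_-<d_+$.

The flow force of a solution (see \cite{KN}) is the following quantity, which does not
depend on $x$:
\begin{equation}\label{ff}
s=\Big[r+\frac23\Omega(1)\Big]\eta-\frac{\eta^2}3
+\frac13\int_0^{\eta}\big[\psi_y^2-\psi_x^2-2\Omega(\psi)\big]\D y .
\end{equation}
Let $s_\pm(r)$ be its value for the stream of depth $d_\pm$. The cusped region of the
conjecture is given by $s_-(r)\le s<s_+(r)$.

\subsection{Definitions and Formulations}

\begin{definition}
A pair $(\psi,\eta)$ solves problem $\mathrm P_r$ if $\eta$ is positive and locally
Lipschitz, $\psi\in C^1_{loc}(\bar D)$, equation \eqref{pde} holds weakly, and
\eqref{kin}--\eqref{uni} hold pointwise. It solves problem $\mathrm P_r^M$ if, in
addition, $|\eta'|\le M$ almost everywhere.
\end{definition}

\begin{theorem}\label{T1}
There is $r'\in(r_c,r_0)$, with $r'-r_c$ depending only on $\omega_0$, such that the
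following holds for problem $\mathrm P_r$ whenever $r\in(r_c,r']$.
\begin{itemize}
\item[\rm(I)] Up to translation, there is exactly one solitary wave
$(\psi^{(s)},\eta^{(s)})$. We place it so that $\eta^{(s)}$ is even and has its maximum
at $x=0$.
\item[\rm(II)] Every Stokes wave satisfies $d_+<\max\eta<\eta^{(s)}(0)$.
\item[\rm(III)] For each $d\in(d_+,\eta^{(s)}(0))$ there is exactly one Stokes wave with
$\max\eta=\eta(0)=d$.
\item[\rm(IV)] Every solution is a stream or a translate of a wave from {\rm(I)} or
{\rm(III)}.
\end{itemize}
Moreover, all solutions satisfy $|\eta'|\le C(\omega_0)(r-r_c)^{1/9}$.
\end{theorem}

The next theorem says that a solution depends continuously on the height and slope of
its profile at one point.

\begin{theorem}\label{T2}
There are $C,\theta>0$ depending only on $\omega_0$ such that, for $r\in(r_c,r']$, the
difference $\zeta=\eta^{(1)}-\eta^{(2)}$ of the profiles of any two solutions of
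$\mathrm P_r$ satisfies
\[
\int_\R\zeta^2(x)\,\E^{-\theta|x-x_0|}\D x\le C\big[\zeta^2(x_0)+\zeta'^2(x_0)\big]
\quad\text{for all } x_0\in\R .
\]
\end{theorem}

The last theorem contains parts (a)--(c) of the conjecture.

\begin{theorem}\label{T3}
For $r\in(r_c,r']$, the flow force maps the set of waves solving $\mathrm P_r$ and
having a crest at $x=0$ bijectively onto $[s_-(r),s_+(r))$.
\end{theorem}

Given $M>0$, decrease $r'$ so that $C(\omega_0)(r'-r_c)^{1/9}\le M$. Then
$\mathrm P_r$ and $\mathrm P_r^M$ have the same solutions. Thus these statements include
Theorems 2.1--2.3 of \cite{KKL} (numbered as in the arXiv version), which concern
$\mathrm P_r^M$ and in which $r'$ also depends on the Lipschitz norm of $\omega$.

\section{Reformulation of the Problem and\\ an Auxiliary Linear Problem}

From now on
\[
\eps=\tfrac32(r-r_c)>0,\qquad \delta=\eps^{1/9}.
\]
Positive constants $c$, $C$ and the constants in $O(\cdot)$ depend only on $\omega_0$,
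and $\eps$ is below a threshold depending only on $\omega_0$. An integral written
without limits is taken over $0<p<1$ with respect to $p$.

\subsection{Partial Hodograph Transform}

All flows will be compared with the critical stream, for which we put
\[
U=\sqrt{\lambda_c^2-2\Omega},\qquad H(p)=\int_0^pU^{-1}\D t,\qquad
\phi(p)=\int_0^pU^{-3}\D t .
\]
Then $H(1)=d_c$, $U^2(1)=3r_c-2d_c$ and, by \eqref{crit}, $\phi(1)=1$. The last equality
gives $\mu:=\min U^2\le1$. Since $|(U^2)'|\le2\omega_0$, we have
$U^2\le\mu(1+\omega_0)$ on an interval of length $\mu/2$, and so
$1\ge\frac\mu2[\mu(1+\omega_0)]^{-3/2}$. Therefore
\[
c\le U\le C,\qquad |U'|\le C,\qquad r\le C .
\]

Following Dubreil-Jacotin \cite{DJ}, take $q=x$ and $p=\psi$ as independent variables in
$S=\R\times(0,1)$ and $y=h(q,p)$ as the unknown. For a solution of $\mathrm P_r$ we have
$h\in C^1_{loc}(\bar S)$, $h_p>0$ and $\eta=h(\cdot,1)$. Write
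\[
w=h-H,\qquad W=(u,v)=\Big(\frac1{h_p},\frac{h_q}{h_p}\Big),\qquad
Q=\frac{u^2+v^2-U^2}2 .
\]
Thus $W$ is the velocity; for the critical stream it equals $W_c=(U,0)$. As
$\Delta\psi$ is bounded, $\psi\in H^2_{loc}(D)$, and the chain rule gives
$Q_p-v_q=\Delta\psi+\omega(\psi)$. The problem becomes
\begin{equation}\label{hod}
v_q=Q_p\ \text{ in } S,\qquad Q=\eps-w\ \text{ for } p=1,\qquad w=0\ \text{ for } p=0 .
\end{equation}
Conversely, a solution of \eqref{hod} with $h_p>0$ and locally Lipschitz gradient in
$\bar S$ gives a solution of $\mathrm P_r$. By \eqref{bern},
\begin{equation}\label{depth}
\int u^{-1}=\eta\le 3r/2\le C,\qquad\text{and so}\quad |w|\le C .
\end{equation}
For $w$ of class $C^1$ vanishing at $p=0$, the divergence theorem shows that \eqref{hod}
is equivalent to
\begin{equation}\label{test}
\frac{\mathrm d}{\mathrm dq}\int vg=\int(vg_q-Qg_p)+\big[(\eps-w)g\big]_{p=1}
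\end{equation}
for all $g$ of class $C^1$ vanishing at $p=0$. The same is true when $q$ is restricted
to an interval.

\subsection{Two Coordinates and the Relative Energy}

Let $\kappa=\int U\phi^2$ and $K(p)=\kappa^{-1}\int_p^1U\phi\D t$. Define
\[
\av g=\kappa^{-1}\int gU\phi,\qquad\text{so that}\quad
\av g=\int Kg_p\ \text{ if } g(0)=0 .
\]
The function $K\ge0$ decreases and $\int K\phi'=\av\phi=1$. Hence
$\tau=1/K(0)\in[c,1]$, and $k=1-\tau K$ takes values in $[0,1]$. The following
relations, in which $g(0)=0$, will take the place of spectral theory:
\begin{equation}\label{gap}
g(1)=\tau\av g+\int kg_p,\qquad \int k^2U^{-3}\le\int k\phi'=1-\tau .
\end{equation}

We separate the linear terms in \eqref{hod} by writing $v=Uw_q+f_1$ and
$\eps-Q=U^3w_p+f_2$. Since $w_q=v/u$ and $w_p=u^{-1}-U^{-1}$,
\begin{equation}\label{f}
f_1=\frac{(u-U)v}{u},\qquad f_2=\eps-N,\qquad
N=\frac{v^2}2+\Big(\frac12+\frac Uu\Big)(u-U)^2 .
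\end{equation}
We regard $f=(f_1,f_2)$ as a function $f(\nabla w)$, suppressing its dependence on $p$.
The \emph{coordinates} of a solution are
\[
X(q)=(a,b),\qquad a=\av w,\qquad b=\kappa^{-1}\int v\phi .
\]
The definition of $f_1$, and \eqref{test} with $g=\phi$, give
\begin{equation}\label{ode}
a'=b-\kappa^{-1}\int f_1\phi,\qquad b'=\kappa^{-1}\int f_2\phi' .
\end{equation}
Here $\int f_2\phi'=\eps-G$ with $G=\int N\phi'$. By \eqref{depth} and the Schwarz
inequality,
\begin{equation}\label{G}
\Big(\int|v|\Big)^2+\Big(\int|w_p|\Big)^2\le CG .
\end{equation}

Let $\bar w$ be a second function vanishing at $p=0$, with $|\nabla\bar w|\le C\delta$.
Bars mark the quantities associated with it, and $\xi=w-\bar w$. Substituting
$\xi_q=v/u-\bar v/\bar u$ and $\xi_p=1/u-1/\bar u$, we find that
\begin{equation}\label{e}
(v-\bar v)\xi_q-(Q-\bar Q)\xi_p
=e:=\frac12\Big(\frac1u+\frac1{\bar u}\Big)|W-\bar W|^2 .
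\end{equation}
We call $E(q)=\int e$ the \emph{relative energy}. By \eqref{depth} and the Schwarz
inequality,
\begin{equation}\label{L1}
\max_p|\xi|\le\int|\xi_p|\le C\int(1+u^{-1})|W-\bar W|\le C\sqrt E .
\end{equation}
It is essential that $E$ also controls the nonlinear terms, however large $W$ or $1/u$
may be. Indeed, the components of $f-(0,\eps)$ are sums of terms $A(W-W_c)$ and
$A(W-W_c)/u$, where the $A$ are quadratic forms with bounded coefficients. Since
$|\bar W-W_c|\le C\delta$, we have
$|f-\bar f|\le C(1+u^{-1})(\delta|W-\bar W|+|W-\bar W|^2)$. Hence
\begin{equation}\label{df}
\int|f-\bar f|\le C(\delta\sqrt E+E).
\end{equation}

\subsection{Auxiliary Linear Problem}

By a test function we mean a compactly supported $g\in C^1(\bar S)$ vanishing at $p=0$.
Put
\[
B(z,g)=\iint_S(Uz_qg_q+U^3z_pg_p)\D q\D p-\int_\R[zg]_{p=1}\D q .
\]
Then \eqref{test} says that $z=w$ satisfies
\begin{equation}\label{weak}
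B(z,g)+\iint_Sf\cdot\nabla g\D q\D p=0
\end{equation}
for all test functions. Since $U^3\phi'=1=\phi(1)$, we have
\begin{equation}\label{split}
B(\alpha\phi,g)=\kappa\int_\R\alpha'\av g'\D q
\end{equation}
whenever $\alpha=\alpha(q)$, $g$ vanishes at $p=0$, and one of them has compact support.

Let $\|\cdot\|_t$ be the norm in $C^{1/2}([t-1,t+1]\times[0,1])$. We quote the classical
Schauder estimate for linear equations in divergence form with Dirichlet and conormal
boundary conditions (see \cite[Ch.~3]{Tro} and \cite[\S9]{ADN}). \emph{Let
$S'=(t-2,t+2)\times(0,1)$, $f\in C^{1/2}(\overline{S'})$, and let $z\in H^1(S')$ vanish
at $p=0$. If \eqref{weak} holds for all test functions supported in $|q-t|<2$, then}
\begin{equation}\label{schauder}
\|\nabla z\|_t\le C\big(\|\nabla z\|_{L^2(S')}+\|f\|_{C^{1/2}(\overline{S'})}\big).
\end{equation}

\begin{lemma}\label{linear}
There are $\beta=\beta(\omega_0)>0$ and a linear operator $T$, defined on the vector
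fields $f$ with $\sup_t\|f\|_t<\infty$, with the following properties. The function
$z=Tf$ vanishes at $p=0$, has $\av z\equiv0$, satisfies \eqref{weak} for all test
functions with $\av g\equiv0$, and
\begin{equation}\label{T}
\|\nabla z\|_t\le C\sup_{t'}\E^{-\beta|t-t'|}\|f\|_{t'},\qquad t\in\R .
\end{equation}
The operator commutes with translations in $q$ and with the reflection $q\mapsto-q$,
under which $f_1$ changes sign.
\end{lemma}

\begin{proof}
Let $\rho=\E^{-3\beta|q-t|}$. Consider the Hilbert space of functions $z$ with
$z(\cdot,0)=0$, $\av z=0$ and finite norm $(\iint\rho|\nabla z|^2)^{1/2}$. For these,
\eqref{gap} gives $z^2(q,1)\le(1-\tau)\int U^3z_p^2$, and so
\[
B(z,\rho z)\ge(c-C\beta)\iint_S\rho|\nabla z|^2\D q\D p .
\]
Fix a small $\beta$. By the Lax--Milgram lemma there is a unique $z$ in this space
satisfying \eqref{weak} for all $g$ such that $g/\rho$ lies in the space. Moreover,
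$\iint\rho|\nabla z|^2\le C\iint\rho|f|^2$. The classes of admissible $z$ and $g$ do not
depend on $t$, and so neither does $z=:Tf$. Uniqueness also gives the symmetries of $T$.

For an arbitrary test function $g$, apply \eqref{weak} to $g-\av g\phi$. Since
$B(z,\av g\phi)=0$ by \eqref{split}, we obtain \eqref{weak} for $g$ itself, with $f$
replaced by
\[
\Big(f_1-\kappa^{-1}U\phi\int f_1\phi,\ \ f_2-K\int f_2\phi'\Big).
\]
Now \eqref{schauder} and the weighted $L^2$ bound give \eqref{T}.
\end{proof}

\section{Properties of Solutions of Problem $\mathrm P_r$}

The next proposition is all that we need to know in advance about an arbitrary solution.
Let $E_0$ be its energy relative to the critical stream, that is, to $\bar w=0$.

\begin{proposition}\label{apriori}
Every solution of $\mathrm P_r$ satisfies, for all $t\in\R$,
\[
\int_t^{t+1}E_0\D q\le\delta^2,\qquad |X(t)|\le\delta/2,\qquad \eta(t)-d_c\le\delta .
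\]
\end{proposition}

\begin{proof}
Let $m(q)=\int v(\phi-\gamma w)$, where $\gamma>0$. By \eqref{ode}, \eqref{test} with
$g=w$, and \eqref{e},
\[
m'=\eps-G-\gamma E_0-\gamma\big[(\eps-w)w\big]_{p=1}.
\]
By \eqref{depth} and \eqref{G}, we can fix $\gamma=\gamma(\omega_0)$ so small that
\[
m'\le C\eps-G/2-\gamma E_0\le C\eps-cm^2-\gamma E_0 .
\]
Suppose that $cm^2>2C\eps$ at some point. Then $m'\le-cm^2/2$ to the right of this point
if $m<0$ there, and to the left of it if $m>0$. In either case $m$ blows up at a finite
$q$, which is impossible. Thus $|m|\le C\eps^{1/2}$, and integration gives
\begin{equation}\label{E0}
\int_t^{t+1}E_0\D q\le C\eps^{1/2}.
\end{equation}
Next, $|X|+|X'|\le C(\eps+\sqrt{E_0}+E_0)$ by \eqref{ode}, \eqref{L1} and \eqref{df}.
Hence $|X|\le C\eps^{1/4}$, and the first two inequalities are proved.

For the third one, put
\[
\Gamma(\eta)=\int_0^\eta(y-d_c)_+\sqrt{3r-2y}\D y .
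\]
Multiply \eqref{pde} by $j(x)(y-d_c)_+$ and apply Green's formula; here $j\ge0$ is a
cut-off function equal to one on $[t,t+1]$ and to zero outside $[t-1,t+2]$. On the free
surface the outward normal derivative of $\psi$ is $\sqrt{3r-2\eta}$, and the element of
length is at least $|\eta'|\D x$. Therefore
\[
\int_t^{t+1}\big|[\Gamma(\eta)]'\big|\D x
\le C\int_{t-1}^{t+2}\!\int_{d_c<y<\eta}(1+|\nabla\psi|)\D y\D x
\le C\int_{t-1}^{t+2}\sqrt{E_0}\D q .
\]
The last step uses $|\nabla\psi|\le C+|W-W_c|$, $\mathrm dy=\mathrm dp/u$ and \eqref{L1}.
Also $\Gamma(\eta)\le C(\eta-d_c)_+\le C\sqrt{E_0}$, and so \eqref{E0} gives
$\Gamma(\eta)\le C\eps^{1/4}$ everywhere. Finally, $3r-2y\ge U^2(1)/2$ for
$y\le(d_c+\eta)/2$, because $\eta\le3r/2$. Hence $\Gamma(\eta)\ge c(\eta-d_c)_+^2$, and
$\eta-d_c\le C\eps^{1/8}\le\delta$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We construct a small solution of a truncated problem for each value of $X(0)$. Then we
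show that every solution of $\mathrm P_r$ is among those constructed.

\subsection{A Truncated System}

Fix a smooth odd function $\chi_0$ equal to $t$ on $[0,1]$ and constant on
$[2,\infty)$. Put $\chi(t)=\delta\chi_0(t/\delta)$ and $\Pi=[-\delta,\delta]^2$. Consider
the following system for $X(q)=(a,b)$ and a vector field $Y(q,p)$, in which $f=f(Y)$:
\begin{gather}
a'=\chi(b)-\kappa^{-1}\int f_1\phi,\qquad b'=\kappa^{-1}\int f_2\phi',\qquad X(0)=X_0,
\label{tr1}\\
Y=\big(a'\phi,\ \chi(a)\phi'\big)+\nabla Tf. \label{tr2}
\end{gather}
If $X(q)\in\Pi$ on an interval, then over this interval \emph{the function $w=a\phi+Tf$
has gradient $Y$ and coordinates $X$, and it solves \eqref{hod}}. The first two claims
are immediate, since $\chi$ is the identity on $[-\delta,\delta]$. For the third, we
check \eqref{weak}. If $\av g\equiv0$, it holds by Lemma \ref{linear} and \eqref{split}.
If $g=\alpha(q)\phi$, its left-hand side equals $\kappa\int_\R(b\alpha)'\D q=0$ by
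\eqref{split} and \eqref{tr1}.

We use the weighted norm $\|Y\|_*=\sup_t\E^{-\beta|t|}\|Y\|_t$.

\begin{proposition}\label{construct}
There is $C_0=C_0(\omega_0)$ such that for every $X_0\in\R^2$ the system \eqref{tr1},
\eqref{tr2} has a unique solution with $\sup_t\|Y\|_t\le C_0\delta$. It satisfies
$|X'|\le C\delta$, and $\|Y\|_*\le C\eps$ if $X_0=0$. For two such solutions,
\begin{equation}\label{lip}
\|Y-\bar Y\|_*\le C|X_0-\bar X_0|,\qquad \|f-\bar f\|_*\le C\delta|X_0-\bar X_0| .
\end{equation}
\end{proposition}

\begin{proof}
Given any $f$ with $\sup_t\|f\|_t\le\delta$, find $b$ and then $a$ by integrating
\eqref{tr1}. Denote the right-hand side of \eqref{tr2} by $\Psi(X_0,f)$. We have
$|\chi|\le C\delta$, $|\chi'|\le C$ and $|X'|\le C\delta$. Together with \eqref{T}, this
gives $\sup_t\|\Psi(X_0,f)\|_t\le C_0\delta$, which defines $C_0$.

Since $|\chi''|\le C/\delta$ and $|\bar b'|\le C\delta$, for two sets of data we have
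\[
|\chi(b)-\chi(\bar b)|+|[\chi(b)-\chi(\bar b)]'|\le C\big(|b-\bar b|+|b'-\bar b'|\big),
\]
and likewise for $a$. Integration from $0$ preserves bounds of the form
$\mathrm{const}\cdot\E^{\beta|q|}$, up to the factor $1/\beta$. Estimating $b-\bar b$,
then $a-\bar a$, and using \eqref{T}, we get
\begin{equation}\label{Psi}
\|\Psi(X_0,f)-\Psi(\bar X_0,\bar f)\|_*\le C\big(|X_0-\bar X_0|+\|f-\bar f\|_*\big).
\end{equation}

The set of all $Y$ with $\sup_t\|Y\|_t\le C_0\delta$ is complete in the norm
$\|\cdot\|_*$. By \eqref{f}, $f(Y)-(0,\eps)$ is a smooth function of $(U,Y)$ near $Y=0$
and vanishes to second order there. On this set, therefore,
\[
\|f(Y)\|_t\le\eps+C\delta^2\le\delta,\qquad
\|f(Y)-f(\bar Y)\|_t\le C\delta\|Y-\bar Y\|_t .
\]
Thus $Y\mapsto\Psi(X_0,f(Y))$ is a contraction of the set, and \eqref{Psi} gives
\eqref{lip}. If $X_0=0$, then \eqref{Psi} and $\Psi(0,0)=0$ give
$\|Y\|_*\le C\eps+C\delta\|Y\|_*$, whence $\|Y\|_*\le C\eps$.
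\end{proof}

Write $\cY(X_0)=Y(0,\cdot)$. By \eqref{lip}, the map $\cY$ is Lipschitz from $\R^2$ to
$C[0,1]^2$. By \eqref{tr1}--\eqref{lip} and \eqref{T}, for $X,\bar X\in\Pi$ we have,
uniformly in $p$,
\begin{equation}\label{cone}
\cY(X)-\cY(\bar X)=\big((b-\bar b)\phi,\ (a-\bar a)\phi'\big)+O(\delta|X-\bar X|).
\end{equation}

\subsection{Comparison with an Arbitrary Solution}

\begin{proposition}\label{compare}
Let $w$ correspond to a solution of $\mathrm P_r$ and have coordinates $X$. Let
$(\bar X,\bar Y)$ be the solution from Proposition \ref{construct} with
$\bar X(0)=X(0)$. Then $X=\bar X$ and $\nabla w=\bar Y$ everywhere.
\end{proposition}

\begin{proof}
Let $I$ be the largest interval containing $0$ on which $\bar X\in\Pi$. Its length is at
least $c$, because $|X(0)|\le\delta/2$ and $|\bar X'|\le C\delta$. Over $I$ we have
$\bar Y=\nabla\bar w$, where $\bar w$ solves \eqref{hod}. In the notation of Section 3.2,
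put
\[
J=\int(v-\bar v)\xi,\qquad P=\nu^2(a-\bar a)^2+(b-\bar b)^2,
\]
where $\nu=\nu(\omega_0)\in(0,1)$ will be fixed below. By \eqref{test}, \eqref{e} and
\eqref{L1},
\begin{equation}\label{J}
J'=E-\xi^2(q,1),\qquad |J|+|J'|\le CE .
\end{equation}
By \eqref{depth}, $E\le C(E_0+\delta^2)$. So Proposition \ref{apriori} bounds the
integral of $E$ over any subinterval of $I$ of length at most one by $C\delta^2$. It
follows that $|J|\le C\delta^2$ on $I$. Also $P\le C\delta^2$ on $I$, whereas
$P\ge\nu^2\delta^2/4$ at a finite end of $I$. Hence
\begin{equation}\label{ends}
|J|\le C\nu^{-2}P\quad\text{at each finite end of } I .
\end{equation}

First we estimate $J'$ from below. Let $\ell=\int k\xi_p$. By \eqref{gap},
$\ell=\xi(q,1)-\tau(a-\bar a)$, and so $\ell\le C\delta$ by Proposition \ref{apriori}.
Since $u-\bar u=-u\bar u\,\xi_p$, formula \eqref{e} gives
\[
\xi_p^2\le\frac{2e}{u\bar u(u+\bar u)}
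=\frac{2e}{\bar u^2}\Big(\frac1u-\frac1{u+\bar u}\Big)
\le e\Big(\frac1{\bar u^3}+\frac{2(\xi_p)_+}{\bar u^2}\Big);
\]
for the last step, consider $u\ge\bar u$ and $u<\bar u$ separately. Furthermore,
$\int k^2\bar u^{-3}\le1-\tau+C\delta$ by \eqref{gap}. There are three cases.
\begin{itemize}
\item If $\ell\le0$, the Schwarz inequality on the set $\{\xi_p<0\}$ gives
$\ell^2\le(1-\tau+C\delta)E$.
\item If $E\le\delta$, the Schwarz inequality and \eqref{L1} give
$\ell^2\le(1-\tau+C\sqrt\delta)E$.
\item If $\ell>0$ and $E>\delta$, then $\ell^2\le C\delta^2\le C\delta E$.
\end{itemize}
In each case $\ell^2\le(1-\tau/2)E$. As
$\xi^2(q,1)\le(1+\tau/4)\ell^2+C(a-\bar a)^2$, we obtain
\begin{equation}\label{J'}
J'\ge\tau E/4-C\nu^{-2}P .
\end{equation}
Using \eqref{J}, fix $\nu$ so that $3\nu|J|\le\tau E/8$.

Next, both $X$ and $\bar X$ satisfy \eqref{ode} on $I$. Hence \eqref{df} and
$P\le C\delta^2$ give
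\begin{equation}\label{P'}
|P'|\le\nu P+C\sqrt P\,(\delta\sqrt E+E)\le2\nu P+C\delta E .
\end{equation}

Let $\rho=\E^{-3\nu|q|}$, and let $Z$ be the sum of $\int_IP\rho\D q$ and the values of
$P\rho$ at the finite ends of $I$. Integrate $(J\rho)'$ over $I$, using \eqref{J'} and
\eqref{ends}. Then integrate $(P\rho)'$ from $0$ to each end of $I$, using \eqref{P'} and
$P(0)=0$. The two results are
\[
\int_IE\rho\D q\le CZ,\qquad Z\le C\delta\int_IE\rho\D q .
\]
Infinite ends contribute nothing and $Z$ is finite, because $J$ and $P$ are bounded.
Hence $Z=0$ and $E\equiv0$ on $I$. In particular, $I$ has no finite end, which proves
the proposition.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{T2}}

We may assume that $x_0=0$. By Propositions \ref{apriori} and \ref{compare}, both
solutions are given by Proposition \ref{construct}, with initial points
$X_0,\bar X_0\in\Pi$. Since $\eta=d_c+\int w_p$ and $\eta'=w_q(\cdot,1)$, formula
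\eqref{cone} yields
\[
(\zeta(0),\zeta'(0))=X_0-\bar X_0+O(\delta|X_0-\bar X_0|).
\]
Now \eqref{lip} shows that $|\zeta(x)|\le C\E^{\beta|x|}(|\zeta(0)|+|\zeta'(0)|)$. The
theorem follows with $\theta=3\beta$. \qed

\section{Proof of Theorem \ref{T1} and Verification\\ of the Benjamin--Lighthill
Conjecture}

\subsection{The Planar System}

By the uniqueness in Proposition \ref{construct} and translation invariance,
$Y(q,\cdot)=\cY(X(q))$. Thus \eqref{tr1} is an autonomous system
\[
a'=F_1(a,b),\qquad b'=F_2(a,b)
\]
with a Lipschitz right-hand side. Reflection shows in the same way that $\cY_1$ and $F_1$
are odd in $b$, whereas $\cY_2$ and $F_2$ are even. In particular, $w$ is symmetric about
every $q$ at which $b=0$.

While $X(q)\in\Pi$, the gradient $\nabla w=\cY(X(q))$ is Lipschitz in $q$. Hence
$w_{qq}$, $w_{qp}$, $Q_q$ and $Q_p=v_q$ are bounded. So $w_q$, $Q$ and
$h_p=[(1+w_q^2)/(2Q+U^2)]^{1/2}$ are Lipschitz in both variables, and the hodograph
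transform can be reversed. Together with Propositions \ref{apriori} and \ref{compare},
this shows that \emph{the solutions of $\mathrm P_r$ correspond bijectively to the
trajectories that stay in $\Pi$ for all $q$}. It also gives $|\eta'|\le C\delta$, which is
the last assertion of Theorem \ref{T1}.

For $X\in\Pi$, let $w_X(p)=\int_0^p\cY_2(X)\D t$, and let $(u_X,v_X)$ be the velocity
determined by $\cY(X)$. Note that $\av{w_X}=a$ and $F_1=\av{\cY_1}$. Since
$\cY_1(a,0)=0$, formula \eqref{cone} gives $\cY_1=b\,(\phi+O(\delta))$, and so in $\Pi$
\begin{equation}\label{signs}
F_1=b\,(1+O(\delta)),\qquad \eta'=b\,(1+O(\delta)),\qquad v_X=b\,(U\phi+O(\delta)).
\end{equation}
It also shows that the height $d_c+w_{(a,0)}(1)$ is a continuous, strictly increasing
function of $a$.

We have $\kappa F_2=\eps-G$, where $ca^2\le G\le C\max|\cY(X)|^2$ by \eqref{f} and
\eqref{G}. With Proposition \ref{construct}, this yields
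\begin{equation}\label{F2}
|F_2|\le C\delta^2\ \text{ and }\ \kappa F_2\le\eps-ca^2\ \text{ in }\Pi,\qquad
\kappa F_2(0,0)\ge\eps-C\eps^2>0 .
\end{equation}
In particular $F_2(\pm\delta,0)<0$, so $F_2(\cdot,0)$ has zeros $a_-\in(-\delta,0)$ and
$a_+\in(0,\delta)$. Each zero in $[-\delta,\delta]$ is an equilibrium and so gives a
stream, and distinct zeros give distinct streams. By Section 2.1, there are no other
zeros, $r<r_0$, and $a_\pm$ corresponds to the depth $d_\pm$. Thus $F_2(a,0)$ is positive
on $(a_-,a_+)$ and negative on $[-\delta,\delta]\setminus[a_-,a_+]$.

\subsection{Monotonicity of the Flow Force}

Substituting $-2\Omega=U^2-\lambda_c^2$ and $\mathrm dy=\mathrm dp/u$ in \eqref{ff}
(cf.\ \cite{KLW,Lok}), we find that $3s/2$ differs by a constant, depending only on $r$
and $\omega$, from
\[
\Sigma(X)=V(w_X)-\int\frac{v_X^2}{2u_X},\qquad
V(w)=\eps w(1)-\frac{w^2(1)}2+\int\frac{(u-U)^2}{2u}.
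\]
Here $u=1/(H_p+w_p)$. The continuous function $\Sigma$ is constant along every piece of a
trajectory in $\Pi$. This follows from \eqref{hod}, by which the $q$-derivative of
$[(u-U)^2-v^2]/(2u)$ equals $-(Qw_q)_p$.

\begin{lemma}\label{force}
The function $\sigma(a)=\Sigma(a,0)$ increases strictly on $[a_-,a_+]$ and decreases
strictly on $[a_+,\delta]$. There is $a_*\in(a_+,\delta)$ with
$\sigma(a_*)=\sigma(a_-)$. Moreover, $\Sigma(a_-,b)<\sigma(a_-)$ for $0<|b|\le\delta$.
\end{lemma}

\begin{proof}
The functional $V$ has a bounded second derivative near zero in $C^1[0,1]$, and
\[
V'(w)g=(\eps-w(1))g(1)-\frac12\int(u^2-U^2)g_p .
\]
This is the right-hand side of \eqref{test} when $v=0$. Let $|a|<\delta$, and apply
\eqref{test} at $q=0$ to the trajectory with $X(0)=(a,0)$ and to $g=g(p)$ with $g(0)=0$.
By \eqref{signs},
\begin{equation}\label{V'}
V'(w_{(a,0)})g=\lim_{q\to0}\frac1q\int v_{X(q)}\,g
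=F_2(a,0)\big[\kappa\av g+O(\delta\max|g|)\big].
\end{equation}
Take $g=w_{(\tilde a,0)}-w_{(a,0)}$, for which $\av g=\tilde a-a$ and
$\|g\|_{C^1}\le C|\tilde a-a|$, and let $\tilde a\to a$. We see that the Lipschitz
function $\sigma$ satisfies
\[
\sigma'(a)=(\kappa+O(\delta))F_2(a,0)\quad\text{almost everywhere.}
\]
This proves the monotonicity. By \eqref{F2}, it also gives $\sigma'\le C\eps-ca^2$. Hence
$\sigma(\delta)-\sigma(a_-)\le C\eps\delta-c\delta^3<0$, and so $a_*$ exists.

Finally, $V'(w_{(a_-,0)})=0$ by \eqref{V'}, and
$\|w_{(a_-,b)}-w_{(a_-,0)}\|_{C^1}\le C\delta|b|$ by \eqref{cone}. With \eqref{signs},
this gives $\Sigma(a_-,b)\le\sigma(a_-)+C\delta^2b^2-cb^2$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T3}}

\begin{lemma}\label{orbits}
Up to translation, the non-constant trajectories that stay in $\Pi$ are exactly those
with $X(0)=(a_0,0)$, where $a_+<a_0\le a_*$. If $a_0<a_*$, the trajectory is periodic and
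$b$ has two zeros per period. If $a_0=a_*$, then $b$ vanishes only at $q=0$, and
$X(q)\to(a_-,0)$ as $|q|\to\infty$.
\end{lemma}

\begin{proof}
While $X\in\Pi$ and $b\ne0$, formulae \eqref{signs} show that $a$ is strictly monotone
and
\begin{equation}\label{b2}
\mathrm d(b^2)/\mathrm da=(2+O(\delta))F_2 .
\end{equation}

Let $X(0)=(a_0,0)$ with $a_+<a_0\le a_*$. Then $b<0$ for small $q>0$. As long as $b<0$
and $X\in\Pi$, the coordinate $a$ decreases, and $b^2\le C\delta^3<\delta^2$ by
\eqref{b2} and \eqref{F2}. Moreover, $a$ cannot reach $a_-$ while $b<0$, by Lemma
\ref{force}, because $\Sigma=\sigma(a_0)\ge\sigma(a_-)$. So the trajectory remains in
$\Pi$ either for all $q>0$ or until $b$ vanishes again. By reflection it remains in $\Pi$
for all $q$.

Now take any non-constant trajectory in $\Pi$ and a maximal interval on which $b\ne0$. At
a finite end of this interval $b=0$. Towards an infinite end $a$ converges, so $b$ is
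integrable by \eqref{signs}; being Lipschitz, it tends to zero, and the limit of $X$ is an
equilibrium. Thus the arc joins two points $(a_1,0)$ and $(a_0,0)$ with $a_1<a_0$ and
$\sigma(a_1)=\sigma(a_0)$. Since $b^2>0$ between them, \eqref{b2} gives
$F_2(a_1,0)\ge0$, that is, $a_1\in[a_-,a_+]$. Lemma \ref{force} now yields
\[
a_-\le a_1<a_+<a_0\le a_*,
\]
where $a_1=a_-$ if and only if $a_0=a_*$. An end of the arc is reached at a finite $q$
exactly when it is not an equilibrium. So $(a_0,0)$ is always reached, and $(a_1,0)$ is
reached if and only if $a_0<a_*$. Reflection of the arc completes the proof.
\end{proof}

By \eqref{signs}, $\eta'$ has the sign of $b$. Hence the waves with a crest at $x=0$ are
exactly those given by $a_0\in(a_+,a_*]$, and every wave is a translate of one of them.
Each is even and has its maximum at $x=0$. It is a Stokes wave if $a_0<a_*$, and a
solitary wave on the stream of depth $d_-$ if $a_0=a_*$.

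As $a_0$ runs from $a_+$ to $a_*$, the height $d_c+w_{(a_0,0)}(1)$ increases continuously
and strictly from $d_+$ to $\eta^{(s)}(0)$. This proves assertions (I)--(IV) of Theorem
\ref{T1}. At the same time, by Lemma \ref{force}, the flow force decreases continuously
and strictly from $s_+(r)$ to $s_-(r)$. This proves Theorem \ref{T3}. \qed

\end{document}
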